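\documentclass[aps,twocolumn,eqsecnum]{revtex4}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}

\begin{document}

\title{Unambiguous comparison of quantum measurements in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two unknown non-degenerate sharp observables on a $d$-dimensional system are to be compared without error. If their outcomes are unlabeled, a solution has been available only for qubits. We determine the number of shots needed in every dimension, allowing ancillas and adaptive strategies. With $N$ uses of one apparatus and $M\le N$ uses of the other, a difference can be certified if and only if $M\ge2$ and $N+\lfloor M/2\rfloor>d$. Equal numbers of shots must therefore be at least $2(d+1)/3$. For every minimal pair with $N\neq M$ we find the optimal success probability, which for qutrits is $1/8$. Reliable comparison is more expensive. The success probability is exponentially small below $3d/4$ shots per apparatus, whereas $d$ shots give at least $1-\sqrt{\pi/d}$. For labeled outcomes we find the exact optimum whenever $N+M\le d$, and of the order of $\sqrt d$ shots suffice.
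\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A quantum experiment rarely yields certainty, but it can do so when it produces an event that one of the hypotheses forbids. Unambiguous comparison relies on such events. Two unknown devices are tested together, and they are declared different only if equal devices could not have produced the observed data. The task has been studied for states \cite{Barnett03,Chefles04} and for unitary channels \cite{Andersson03,Sedlak09,Hashimoto22}.

For measurements it was formulated by Ziman, Heinosaari and Sedl\'ak \cite{Ziman09}, who distinguished two versions. If the outcomes carry agreed labels, one shot of each apparatus reveals a difference with average probability $1/d$. If they do not, one asks whether the apparatuses measure the same basis in some order. This version was solved for qubits with two shots each, where the optimal probability is $4/9$. For $d>2$ the authors observed that two shots are not enough and left the problem open (see also \cite{Sedlak10}).

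The later work we are aware of does not address that question. Krawiec, Pawela and Pucha\l a \cite{Krawiec24} proved that ancillas do not improve the labeled single-shot value $1/d$. Marcinkowska {\it et al.} \cite{Marcinkowska26} analyzed many shots of labeled Haar-random measurements on a fixed product state. Liu {\it et al.} \cite{Liu26} showed that about $\sqrt d$ shots are needed to tell such a measurement from a random number generator. Multiple-shot discrimination \cite{Puchala21} and labeling \cite{Ghoreishi24} concern measurements whose effects are known.

Qutrits show how an unlabeled comparison can work. Let the totally antisymmetric state of three qutrits supply two inputs of apparatus $\A$ and one input of apparatus $\B$. Let an antisymmetric pair supply one more input of each. Suppose $\A$ returns three different outcomes and $\B$ returns one outcome twice. If the bases coincided, antisymmetry would force the vector found by $\B$ to differ from all three vectors found by $\A$. There is no fourth basis vector, so the apparatuses are different. We will prove that counting arguments of this kind already give the smallest possible numbers of shots, in every dimension and among all strategies.

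Sections \ref{sec:obs} and \ref{sec:box} fix the description of observables and of strategies. Section \ref{sec:apriori} collects the Haar averages we need. Labeled observables are treated in Section \ref{sec:labeled}, and Section \ref{sec:unlabeled} contains the main results, on unlabeled ones. Section \ref{sec:summary} summarizes them and lists what remains open. Two algebraic lemmas are proved in the Appendix.

\section{Observables}\label{sec:obs}

Let $\cH=\mathbb C^d$ with $d\geq2$, and let $J_d=\{1,\dots,d\}$. All observables below are sharp and non-degenerate, so their effects $\A_1,\dots,\A_d$ project onto the vectors of an orthonormal basis. An apparatus absorbs the system and returns only a label from $J_d$. We use the two notions of sameness from \cite{Ziman09}.

\begin{definition}
We call $\A$ and $\B$ \emph{identical} if $\B_j=\A_j$ for every $j$, and \emph{equivalent} if $\B_j=\A_{\pi(j)}$ for every $j$ and some permutation $\pi$.
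\end{definition}

Labeled comparison tests identity and unlabeled comparison tests equivalence. For a string $z\in J_d^\ell$ we put $\A_z=\A_{z_1}\otimes\cdots\otimes\A_{z_\ell}$. The symbol $(n)_k$ stands for $n(n-1)\cdots(n-k+1)$.

\section{Black boxes used many times}\label{sec:box}

A \emph{strategy} with budget $(N,M)$ uses $\A$ at most $N$ times and $\B$ at most $M$ times. It may keep any quantum memory, adapt each input to the past, and decide from earlier results which apparatus comes next. By adding idle shots we may assume that the whole budget is spent. The outcomes then form a \emph{record} $(x,y)\in J_d^N\times J_d^M$. We write
\begin{itemize}
\item $a$ for the number of distinct labels in $x$,
\item $a_1$ for the number of labels occurring once in $x$,
\item $a_2=a-a_1$ for the number of repeated labels,
\end{itemize}
and define $b,b_1,b_2$ from $y$ in the same way. Clearly $a+a_2\le N$ and $b+b_2\le M$.

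In the formalism of testers \cite{Ziman08,Gutoski07,Chiribella09}, a strategy determines positive operators $T_{xy}$ on $\cH^{\otimes N}\otimes\cH^{\otimes M}$. The probability of obtaining $(x,y)$ and concluding ``different'' is
\begin{equation}\label{eq:tester}
\tr{T_{xy}\,\A_x\otimes\B_y}.
\end{equation}
If the order of shots is chosen adaptively, $T_{xy}$ is a sum over the possible orders. The formula also holds for apparatuses with memory, with $\A_x\otimes\B_y$ replaced by the overall effect of the record.

The same description applies to an unfinished experiment. Consider a history, meaning all classical data so far, with outcomes $x,y$ and with $\B$ to be used next. The probability of this history followed by the outcome $j$ is $\tr{\sigma\,\A_x\otimes\B_{yj}}$, where $\sigma\ge0$ does not depend on $j$.

\begin{definition}
A strategy is \emph{unambiguous} if all probabilities \eqref{eq:tester} vanish for every identical pair (labeled case), or for every equivalent pair (unlabeled case).
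\end{definition}

The conclusion ``same'' is never available. Its probability would be continuous in the two bases and zero on a dense set of pairs.

\section{Apriori information}\label{sec:apriori}

As in \cite{Ziman09}, the success probability is averaged over two independent Haar-random bases. It equals
\begin{equation}\label{eq:success}
\sum_{x,y}\tr{T_{xy}\,\varrho_x\otimes\varrho_y},
\end{equation}
where $\varrho_z$ is the Haar average of $\A_z$. We denote its supremum over unambiguous strategies by $\oq(N,M)$ in the labeled case and by $\op(N,M)$ in the unlabeled case.

Let $S_z$ be the group of permutations of the $\ell$ positions that fix the string $z$, and let $\Pi_z$ project onto the $S_z$-invariant vectors of $\cH^{\otimes\ell}$. Let $P_\lambda$ project onto the Schur--Weyl component with Young diagram $\lambda$. The integration formula of Collins and \'Sniady \cite{Collins06} gives
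\begin{equation}\label{eq:haar}
\varrho_z=|S_z|\,\Pi_z\sum_{\lambda}w_\lambda P_\lambda,\qquad
w_\lambda=\prod_{\square\in\lambda}\frac1{d+c(\square)}.
\end{equation}
The sum runs over diagrams with $\ell$ boxes and at most $d$ rows. The content $c(\square)$ of a box is its column number minus its row number. The $P_\lambda$ commute with all permutations, and this has three consequences.

(H1) The support of $\varrho_z$ is the range of $\Pi_z$. It is spanned by the product vectors $u_{z_1}\otimes\cdots\otimes u_{z_\ell}$ with \emph{arbitrary} $u_j\in\cH$, not necessarily orthogonal.

(H2) The operator $\varrho_z$ depends only on which entries of $z$ coincide. Hence, for independent random bases and given any history, all labels that an apparatus has not yet shown are equally likely to come next.

(H3) If $j$ occurs once in $z$ and $j'$ does not occur in $z$, then $\varrho_{zj}\le2\varrho_{zj'}$. Indeed, $|S_{zj}|=2|S_{zj'}|$ and $\Pi_{zj}\le\Pi_{zj'}$.

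\section{Comparison of labeled observables}\label{sec:labeled}

We start with the simpler case, which will serve as a benchmark.

\begin{theorem}\label{th:labeled}
If $N+M\le d$, then
\begin{equation}\label{eq:labeled}
\oq(N,M)=1-\binom{d-N}{M}\Big/\binom dM .
\end{equation}
\end{theorem}

\begin{proof}
Distribute a totally antisymmetric state of $N+M$ systems over all inputs, and conclude ``different'' if $x$ and $y$ share a label. Identical observables never produce such a record. For independent random bases, $x$ and $y$ consist of $N$ and $M$ distinct labels, and by (H2) the two sets are uniform and independent. They intersect with probability \eqref{eq:labeled}.

Now take any unambiguous strategy. If $x$ and $y$ share no label, then by (H1) the operators $\varrho_{xy}$ and $\varrho_x\otimes\varrho_y$ have the same support. Since $\tr{T_{xy}\varrho_{xy}}=0$, such a record contributes nothing to \eqref{eq:success}. It remains to bound the probability that the two sets of labels stay disjoint.

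Suppose they are disjoint so far, with sizes $a$ and $b$, and that $N'$ and $M'$ shots remain. We claim that they stay disjoint with probability at least
\[
g(a,b,N',M')=\frac{(d-a-b)_{N'+M'}}{(d-a)_{N'}\,(d-b)_{M'}} .
\]
We use induction on $N'+M'$, and by symmetry assume that $\A$ is used next. If it shows a new label, then by (H2) this label avoids those of $\B$ with probability $(d-a-b)/(d-a)$, and
\[
\frac{d-a-b}{d-a}\,g(a+1,b,N'-1,M')=g(a,b,N',M').
\]
If it repeats a label, we use
\[
\frac{g(a,b,N'-1,M')}{g(a,b,N',M')}=\frac{d-a-N'+1}{d-a-b-N'-M'+1}\ge1 .
\]
This proves the claim. Finally, $g(0,0,N,M)=\binom{d-N}{M}/\binom dM$.
\end{proof}

For $N=M=1$ we recover the value $1/d$ of \cite{Ziman09,Krawiec24}. For $N\sim M\sim c\sqrt d$ the optimum tends to $1-e^{-c^2}$. This is the birthday scale that also appears in \cite{Marcinkowska26,Liu26}.

\section{Comparison of unlabeled measurements}\label{sec:unlabeled}

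Without labels, a coincidence between an outcome of $\A$ and an outcome of $\B$ means nothing, and many more shots are needed. We shall prove the following four statements.

\begin{theorem}\label{th:threshold}
We have $\op(N,M)>0$ if and only if $N,M\ge2$ and
\begin{equation}\label{eq:threshold}
\max\{N+\lfloor M/2\rfloor,\ M+\lfloor N/2\rfloor\}\ge d+1 .
\end{equation}
In particular, $\op(n,n)>0$ if and only if $n\ge 2(d+1)/3$.
\end{theorem}

The minimal budgets, from which no shot can be removed, are therefore $(d+1-m,2m)$ with $1\le m\le(d+1)/3$, and their mirror images. Put
\begin{equation}\label{eq:pm}
p_m=\frac{m(m+1)}{(d+1)\binom{d+1}{m}} .
\end{equation}

\begin{theorem}\label{th:minimal}
If $1\le m<(d+1)/3$, then $\op(d+1-m,2m)=p_m$. The optimum is attained by a single test state, without ancilla or adaptivity. If $m=(d+1)/3$, then $p_m\le\op(2m,2m)\le2p_m$, and for $d=2$ the value is $2p_1=4/9$.
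\end{theorem}

\begin{theorem}\label{th:reliable}
In every dimension $\op(d,d)\ge1-\sqrt{\pi/d}$. This is achieved by a single test state, which detects every inequivalent pair with nonzero probability.
\end{theorem}

\begin{theorem}\label{th:small}
If $\varepsilon>0$ and $n\le(3/4-\varepsilon)d$, then $\op(n,n)\le4e^{-\varepsilon^2d/2}$.
\end{theorem}

\subsection{Conclusive records}\label{sec:records}

Fix an unambiguous strategy and a record $(x,y)$. Introduce a vector variable $u_i\in\cH$ for each of the $a$ labels in $x$, and a variable $v_j\in\cH$ for each of the $b$ labels in $y$. With a vector $\varphi$ we associate the polynomial
\[
F_\varphi(u;v)=\langle\varphi\,|\,u_{x_1}\otimes\cdots\otimes u_{x_N}\otimes v_{y_1}\otimes\cdots\otimes v_{y_M}\rangle .
\]
It is homogeneous in each variable, with degree equal to the multiplicity of the label. It is zero exactly when $(\Pi_x\otimes\Pi_y)\varphi=0$. So the record contributes to \eqref{eq:success} only if $F_\varphi\ne0$ for some $\varphi$ in the range of $T_{xy}$. We call such a record \emph{conclusive}.

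Averaging the no-error condition over the common basis gives $\tr{T_{xy}\varrho_{x\pi(y)}}=0$ for every relabeling $\pi$. By (H1), for $\varphi$ in the range of $T_{xy}$ the polynomial $F_\varphi$ vanishes once we set $v_j=u_{\pi(j)}$ for all $j$ in $y$ such that $\pi(j)$ occurs in $x$. Put
\[
k=a+b-d .
\]
If $k\le0$, some $\pi$ makes no identification at all, and $F_\varphi=0$. If $k\ge1$, we may prescribe any $k$ disjoint pairs $(u_i,v_j)$ and send the other $b-k$ labels of $y$ to the $d-a=b-k$ labels missing from $x$. Thus
\begin{equation}\label{eq:vanish}
\parbox{0.78\columnwidth}{$F_\varphi$ vanishes whenever $k$ disjoint pairs of variables $(u_i,v_j)$ are identified.}
\end{equation}
The following lemma, proved in Appendix \ref{app:exchange}, shows that this is impossible when there are enough variables of degree one.

\begin{lemma}\label{lem:exchange}
Let $k=a+b-d\ge1$. Let $F$ be a polynomial in $u_1,\dots,u_a,v_1,\dots,v_b\in\mathbb C^d$, homogeneous of positive degree in each variable and linear in exactly $a_1$ of the $u_i$ and $b_1$ of the $v_j$. Suppose that
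\[
a_1\ge k,\qquad b_1\ge k,\qquad a_1+b_1\ge2k+1 .
\]
If $F$ has the property \eqref{eq:vanish}, then $F=0$.
\end{lemma}

The inequality $b_1\ge k$ is the same as $a+b_2\le d$, and $a_1\ge k$ is the same as $b+a_2\le d$. If both are equalities, then $2d=a+a_2+b+b_2\le N+M$. We obtain the criterion on which all our upper bounds rest: \emph{if $N+M<2d$, every conclusive record satisfies}
\begin{equation}\label{eq:criterion}
a+b_2>d\qquad\text{or}\qquad b+a_2>d .
\end{equation}
In words, the labels shown by one apparatus and the labels repeated by the other must together outnumber the dimension.

\subsection{Minimal number of shots}\label{sec:shots}

We now prove Theorem \ref{th:threshold}. If $M=1$, averaging the no-error condition over relabelings replaces $\B_y$ by $I/d=\varrho_y$, so \eqref{eq:success} vanishes. The case $N=1$ is symmetric, and smaller budgets are included.

Suppose next that \eqref{eq:threshold} fails. Adding the two resulting inequalities gives $N+M\le(4d+2)/3<2d$. Moreover, $a+b_2\le N+\lfloor M/2\rfloor\le d$, and likewise $b+a_2\le d$. By \eqref{eq:criterion} no record is conclusive.

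For the converse, let $1\le m\le d-1$ and $a=d+1-m$. Consider the budget $(a,2m)$ and the test state
\begin{equation}\label{eq:Psi}
\Psi=\Lambda_d\otimes\Lambda_{m+1},
\end{equation}
where $\Lambda_r$ is the normalized antisymmetrization of $r$ orthonormal vectors. The state $\Lambda_d$ supplies $a-1$ inputs of $\A$ and $m$ inputs of $\B$. The state $\Lambda_{m+1}$ supplies the last input of $\A$ and the other $m$ inputs of $\B$. We conclude ``different'' on the set
\[
E_m=\left\{(x,y):\ \parbox{0.55\columnwidth}{$x$ has $a$ distinct labels, and $y$ has $m$ labels, each occurring twice}\right\}.
\]

Each group of $m$ inputs of $\B$ yields distinct outcomes, so on $E_m$ both groups show the same $m$ labels. For equivalent observables, antisymmetry makes the corresponding vectors different from all $a$ vectors found by $\A$. This would require $d+1$ basis vectors, so the test never errs. For $y=(1,\dots,m,1,\dots,m)$ the polynomial $F_\Psi$ is a product of two nonzero determinants, so the success probability is positive.

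If $N,M\ge2$ and $N+\lfloor M/2\rfloor\ge d+1$, then $m=\min\{\lfloor M/2\rfloor,d-1\}$ fits within the budget. The other case is symmetric. This proves Theorem \ref{th:threshold}.

\subsection{Optimal strategy at the minimal budgets}\label{sec:optimal}

Let $N=a=d+1-m$ and $M=2m$, where $3m\le d+1$ and $d\ge3$. Then $N+M<2d$, so \eqref{eq:criterion} applies. Its first alternative holds only on $E_m$. If $3m<d+1$, then $M+\lfloor N/2\rfloor\le d$ and the second alternative never holds. If $3m=d+1$, it holds only on the mirror image of $E_m$. For $d\geq3$, Theorem \ref{th:minimal} thus follows once we show that $E_m$ contributes at most $p_m$ and that $p_m$ is attained.

On $E_m$ we have $k=1$ and $\Pi_x=I$. Let $K_y$ be the space of vectors $\varphi$ in the range of $I\otimes\Pi_y$ for which $F_\varphi$ vanishes whenever some $u_i$ equals some $v_j$. Write $R=P_{(2^m)}$ for the projection associated with the diagram of $m$ rows of length two. Appendix \ref{app:subspace} proves the following.

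\begin{lemma}\label{lem:subspace}
The space $K_y$ lies in the range of $(I-P_{(1^a)})\otimes R$.
\end{lemma}

The contents of a diagram $\lambda\ne(1^a)$ fill an interval of integers containing $1$. Hence its $i$th largest content is at least $2-i$, and $w_\lambda\le1/(d+1)_a$, with equality for the hook $(2,1^{a-2})$. Also $w_{(2^m)}=1/[(d)_m(d+1)_m]$. For $\varphi$ in the range of $T_{xy}$ we have $(I\otimes\Pi_y)\varphi\in K_y$ by \eqref{eq:vanish}. Equation \eqref{eq:haar} and Lemma \ref{lem:subspace} now give
\begin{equation}\label{eq:upper1}
\tr{T_{xy}\varrho_x\otimes\varrho_y}\le
\frac{\tr{T_{xy}\,I\otimes2^m\Pi_yR}}{(d+1)_a\,(d)_m\,(d+1)_m} .
\end{equation}

To bound the sum of the numerators we run the same strategy on two artificial apparatuses. This is the usual duality between testers and devices with memory \cite{Gutoski07,Chiribella09}. The first apparatus ignores its inputs and announces a uniformly random string of $a$ distinct labels, so each such string has the effect $I/(d)_a$.

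The second imitates a Haar-random measurement in dimension $m$. For $z\in J_m^\ell$, define $C_z$ by the right-hand side of \eqref{eq:haar} with $d$ replaced by $m$, both in $w_\lambda$ and in the bound on the number of rows. We regard $C_z$ as an element of the group algebra of permutations and let it act on $\cH^{\otimes\ell}$. Then
\begin{equation}\label{eq:comb}
\sum_{j\in J_m}C_{zj}\le C_z\otimes I .
\end{equation}
On diagrams with at most $m$ rows this is an equality, because it expresses the normalization of an observable on $\mathbb C^m$. On the other diagrams the left-hand side is zero.

By \eqref{eq:comb}, an apparatus can store its inputs and at each shot apply the Kraus operators $C_{zj}^{1/2}(C_z\otimes I)^{-1/2}$, with the inverse taken on the support. It announces $j$, or aborts with the remaining probability. The Kraus operators along a string $z$ multiply to $C_z^{1/2}$, so the overall effect is $C_z$. Finally, we rename the labels by a uniformly random injection $J_m\to J_d$. A string $y$ from $E_m$ then has an effect no smaller than
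\[
\frac{m!}{(d)_m}\cdot\frac{2^m\Pi_yR}{m!\,(m+1)!} .
\]
Probabilities add up to at most one, and therefore
\begin{equation}\label{eq:upper2}
\sum_{E_m}\tr{T_{xy}\,I\otimes2^m\Pi_yR}\le(d)_a\,(d)_m\,(m+1)! .
\end{equation}
Together, \eqref{eq:upper1} and \eqref{eq:upper2} bound the contribution of $E_m$ by
\[
\frac{(d)_a}{(d+1)_a}\,\frac{(m+1)!}{(d+1)_m}=\frac m{d+1}\,\frac{m+1}{\binom{d+1}m}=p_m .
\]

To attain the bound, we use the normalized projection
\begin{equation}\label{eq:optstate}
\psi\propto(P_{(2,1^{a-2})}\otimes R)\,\Psi
\end{equation}
of the state \eqref{eq:Psi}, and again conclude on $E_m$. This vector is not zero. Indeed, for $y=(1,\dots,m,1,\dots,m)$ the vector $(I\otimes\Pi_y)\Psi$ is a nonzero element of $K_y$. It is antisymmetric in $a-1$ inputs of $\A$, so on these $a$ inputs only the diagrams $(1^a)$ and $(2,1^{a-2})$ can occur. By Lemma \ref{lem:subspace} it is fixed by $P_{(2,1^{a-2})}\otimes R$, which commutes with $I\otimes\Pi_y$.

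The test is unambiguous, because $\psi$ is a linear combination of copies of $\Psi$ with the inputs of each apparatus permuted, and $E_m$ is invariant under such permutations.

For $T_{xy}=\ket\psi\bra\psi$ the bound \eqref{eq:upper1} is an equality. In dimension $m$ the diagram $(2^m)$ is the representation $\det^2$, on which every label occurs exactly twice. Restricting $\sum_zC_zR=R$ to these strings, and summing over the $\binom dm$ possible sets of labels, we get
\[
\sum_y2^m\Pi_yR=\binom dm\,m!\,(m+1)!\,R .
\]
As there are $(d)_a$ strings $x$, the bound \eqref{eq:upper2} is an equality too. So $\psi$ succeeds with probability $p_m$.

It remains to treat $d=2$, $N=M=2$. We use the subspaces computed in \cite{Ziman09}, where the value $4/9$ is attained. Records in which both apparatuses repeat their outcome are not conclusive. If exactly one does, $(\Pi_x\otimes\Pi_y)\varphi$ must be proportional to the singlet $\varphi_Q$ of the two symmetric subspaces. If neither does, $\varphi$ must lie in a three-dimensional subspace of the product of the symmetric subspaces, orthogonal to $\varphi_Q$. Call its projection $Q$. By \eqref{eq:haar}, the success probability is $X/18+Y/36$. Here $X$ is the sum of $\bra{\varphi_Q}T_{xy}\ket{\varphi_Q}$ over records of the former type, and $Y$ is the sum of $\tr{T_{xy}Q}$ over those of the latter type.

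Let an artificial pair of apparatuses with common memory answer the first three shots at random. At the fourth shot it measures $\ket{\varphi_Q}\bra{\varphi_Q}$ and $Q$ on the stored inputs, and completes a record of the matching type whenever it can. This shows that $(X+Y)/8\le1$. Hence no strategy exceeds $4/9$, and Theorem \ref{th:minimal} is proved.

\subsection{Reliable comparison with $d$ shots}\label{sec:reliable}

The probabilities $p_m$ are small in large dimension. We now describe a test that almost always succeeds. Let $N+M=2d$ with $N,M\ge2$, and put
\[
s=\lceil N/2\rceil,\qquad t=\lfloor N/2\rfloor,\qquad\delta=s-t .
\]
Choose irreducible subspaces $V\subset\cH^{\otimes N}$ and $V'\subset\cH^{\otimes M}$ of $U(d)$ with diagrams $(2^t,1^\delta)$ and $(2^{d-s},1^\delta)$. Since $V'\cong V^*\otimes\det^2$, there is a maximally entangled $\Phi\in V\otimes V'$ such that
\begin{equation}\label{eq:Phi}
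U^{\otimes2d}\Phi=(\det U)^2\,\Phi\quad\text{for all }U\in U(d).
\end{equation}
For $d=2$ this is the state $\varphi_Q$ of \cite{Ziman09}. We feed $\Phi$ into the apparatuses and \emph{conclude ``different'' if $a_1\ne b_1$}.

Suppose the observables are equivalent. Applying \eqref{eq:Phi} to unitaries diagonal in the common basis shows that each basis vector is found exactly twice in total. It is therefore found once by $\A$ if and only if it is found once by $\B$. So $a_1=b_1$, and the test is unambiguous.

For independent random bases, Schur's lemma replaces $\Phi$ by the product of the maximally mixed states on $V$ and $V'$. The two histograms of outcomes are then independent. A histogram $\mu$ of $\A$ has probability proportional to the multiplicity of the weight $\mu$ in $V$. The weights of $V'$ are $(2,\dots,2)-\mu$ with the same multiplicities, so $a_1$ and $b_1$ have the same distribution.

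Let $\mu$ have $2i+\delta$ entries equal to $1$, $t-i$ entries equal to $2$, and $d-s-i$ zeros. In a semistandard tableau with two columns, a doubled entry occupies both columns and can be deleted. The multiplicity of $\mu$ is thus the number of standard tableaux with columns of lengths $i+\delta$ and $i$, namely
\[
\frac{(\delta+1)\,(2i+\delta)!}{i!\,(i+\delta+1)!} .
\]
There are $d!/[(2i+\delta)!\,(t-i)!\,(d-s-i)!]$ such weights. Multiplying, and normalizing by Vandermonde's identity, we find that $a_1=2i+\delta$ with probability
\begin{equation}\label{eq:hyper}
h_i=\binom ti\binom{d+1-t}{i+\delta+1}\Big/\binom{d+1}{s+1} .
\end{equation}
The success probability of the test is exactly
\begin{equation}\label{eq:exact}
1-\sum_ih_i^2 .
\end{equation}
For $N=M=d$ this gives $4/9$, $3/8$ and $27/50$ in dimensions $2$, $3$ and $4$.

According to \eqref{eq:hyper}, $t-i$ is hypergeometric with variance
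\[
\sigma^2=\frac{(s+1)\,t\,(d+1-t)(d-s)}{d\,(d+1)^2}.
\]
For $N=M=d$ the numerator is $[d(d+2)]^2/16$ if $d$ is even and $[(d-1)(d+3)]^2/16$ if $d$ is odd. In both cases $\sigma^2\ge d/16$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{Vatutin83}. For $|\theta|\le\pi$,
\[
|1-p+pe^{\mathrm i\theta}|^2=1-4p(1-p)\sin^2\tfrac\theta2\le e^{-4p(1-p)\theta^2/\pi^2}.
\]
Parseval's identity therefore yields
\[
\sum_ih_i^2\le\frac1{2\pi}\int_{\mathbb R}e^{-4\sigma^2\theta^2/\pi^2}d\theta=\frac{\sqrt\pi}{4\sigma}\le\sqrt{\frac\pi d}.
\]

Finally, consider a fixed pair with $\B_j=U\A_jU^\dagger$. Let $Q_i$ project onto the sum of the weight spaces of $V$ with $a_1=2i+\delta$, taken in the basis of $\A$. Let $U_V$ be the action of $U$ on $V$. The test fails with probability $\sum_i\mathrm{tr}[Q_iU_VQ_iU_V^\dagger]/\dim V$. This equals one only if $U_V$ commutes with every $Q_i$.

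Such $U$ form a closed group containing all permutation matrices with phases. Its complexified Lie algebra contains the diagonal matrices and is invariant under permutations, so it is either the diagonal algebra or the full matrix algebra. The second option contradicts the irreducibility of $V$, since $h_0,h_1>0$. Hence $U$ normalizes the diagonal algebra, which means that $\A$ and $\B$ are equivalent. This completes the proof of Theorem \ref{th:reliable}.

\subsection{Fewer than $3d/4$ shots}\label{sec:small}

Let $N=M=n\le(3/4-\varepsilon)d$. Since $a,b\le n$, the criterion \eqref{eq:criterion} shows that a conclusive record has $b_2>(1/4+\varepsilon)d$ or $a_2>(1/4+\varepsilon)d$. We show that for independent random bases no strategy is likely to produce so many repeated labels.

Call a shot of $\B$ \emph{effective} if it shows a new label, or a label that $\B$ has shown exactly once. After $\ell$ effective shots we have $b+b_2=\ell$, so $b$ and $b_1$ are determined by $\ell$ and $b_2$. By (H2) and (H3), given any history and given that the next shot is effective, $b_2$ increases with probability at most
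\begin{equation}\label{eq:rate}
\frac{2b_1}{d-b+2b_1} .
\end{equation}

Compare this with the following classical process. Each of the $d$ labels independently receives a first hit after an exponential time of rate $1$, and a second hit after a further exponential time of rate $2$. At each hit, the number of labels hit twice increases with probability exactly \eqref{eq:rate}. Decide the type of the $\ell$th effective shot and of the $\ell$th hit by the same uniform random number. Whenever the two counts agree, an increase of $b_2$ forces an increase of the classical count. Both move in steps of $0$ or $1$, so $b_2$ never overtakes it. The final $b_2$ is thus at most the classical count after $n$ hits.

At time $\tau$ a label has been hit with probability $1-e^{-\tau}$, and hit twice with probability $(1-e^{-\tau})^2$. Take $\tau=\ln2$. The total number of hits is a sum of $d$ independent variables in $[0,2]$ and has mean $3d/4$. By Hoeffding's inequality \cite{Hoeffding63} it is smaller than $n$ with probability at most $e^{-\varepsilon^2d/2}$. The number of labels hit twice is binomial with mean $d/4$, and it exceeds $(1/4+\varepsilon)d$ with probability at most $e^{-2\varepsilon^2d}$.

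Hence $b_2>(1/4+\varepsilon)d$ has probability at most $2e^{-\varepsilon^2d/2}$. The same holds for $a_2$, and Theorem \ref{th:small} follows.

\section{Summary}\label{sec:summary}

We have determined when two unknown unlabeled sharp non-degenerate observables can be compared without error, which answers the question left open in \cite{Ziman09}. With equal use of the apparatuses, the least number of shots of each is
\[
n=\lceil2(d+1)/3\rceil ,
\]
that is, $2,3,4,4,5,6,6$ for $d=2,\dots,8$. The least total number of shots is $d+2$. For $d\ge3$ it is reached only by the budget $(d,2)$ and its mirror image, with optimal success probability $2/(d+1)^2$. At all minimal budgets with $N\ne M$ the optimum is given by \eqref{eq:pm}, and neither ancillas nor adaptivity improve it.

In large dimension there are three regimes. Below $2d/3$ shots per apparatus no conclusion is possible. Between $2d/3$ and $3d/4$ a conclusion is possible but exponentially unlikely. With $d$ shots, counting the outcomes that occur once reveals the difference with probability tending to one. Labeled observables need only of the order of $\sqrt d$ shots, so the absence of labels makes the comparison quadratically more expensive.

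Some questions remain open. We have not located the onset of reliable comparison within the interval from $3d/4$ to $d$, and we do not claim that \eqref{eq:exact} is optimal for $d>2$. At the symmetric minimal budget with $d=5,8,\dots$ our bounds differ by a factor of two. The labeled optimum for $N+M>d$ is also not determined here.

\appendix
\section{Polynomials and subspaces}

\subsection{Proof of Lemma \ref{lem:exchange}}\label{app:exchange}

Polynomials that vanish when variables are identified are a classical subject \cite{Li81}. The argument below is self-contained.

Assume $F\ne0$. Call a variable \emph{simple} if $F$ is linear in it. Call a partition of the $a+b$ variables into blocks \emph{live} if $F$ remains nonzero when the variables in each block are identified. Its \emph{defect} is $a+b$ minus the number of blocks. Refinements of live partitions are live. We shall construct a live partition consisting of singletons and $k$ pairs $\{u_i,v_j\}$, in contradiction with \eqref{eq:vanish}.

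{\it Step 1: a live partition of defect $k$.} There are $d+k-a_1-b_1\le d$ non-simple variables. For a generic choice of their values, these values are linearly independent and $F$ is a nonzero multilinear form in the simple variables. Extend the values to a basis. The form is nonzero for some assignment of basis vectors to the simple variables.

Grouping all variables by their values gives a live partition with at most $d$ blocks, hence with defect at least $k$. Each block contains at most one non-simple variable. Refine this partition until its defect is exactly $k$.

{\it Step 2: reduction to pairs.} Suppose a block has at least three elements. It contains two simple variables $p,q$. The blocks that are not singletons cover at most $2k-1$ variables, so there is a simple singleton $r$. Identify the rest of the block with one variable $w$, and make the identifications in all other blocks. We obtain a polynomial $G(w;p,q,r)$, linear in each of $p,q,r$, with $G(w;w,w,r)\ne0$. The other variables are suppressed.

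At least one of the polynomials
\[
G(w;w,z,z),\qquad G(w;z,w,z),\qquad G(w;z,z,w)
\]
is nonzero. Otherwise, substituting $z=w+\epsilon r$ and taking the terms linear in $\epsilon$, we would get
\begin{align*}
G(w;w,w,r)+G(w;w,r,w)&=0,\\
G(w;w,w,r)+G(w;r,w,w)&=0,\\
G(w;w,r,w)+G(w;r,w,w)&=0,
\end{align*}
and hence $G(w;w,w,r)=0$. So there is a live partition of the same defect in which the block is smaller by one and a new pair has appeared. Blocks still contain at most one non-simple variable. Repeating this step, we reach a live partition with $k$ pairs and otherwise only singletons.

{\it Step 3: reduction to mixed pairs.} Call the $u_i$ and the $v_j$ the two sides, and call a pair mixed if it meets both. Suppose that not all pairs are mixed. Then there is a pair $\{p,q\}$ on one side and a simple singleton $r$ on the other side. To see this, we distinguish two cases.

If unmixed pairs occur on both sides, any simple singleton will do, and one exists because $a_1+b_1>2k$. If they occur only among the $u_i$, the pairs cover at most $k-1$ of the $v_j$, and $b_1\ge k$ provides $r$. The case of the $v_j$ is symmetric.

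Identify the other pairs and write the result as $G(p,q,r)$. It is linear in $r$, and $G(p,p,r)\ne0$. If both $G(p,q,p)$ and $G(p,q,q)$ were zero, then for $q=p+\epsilon r$ we would have
\[
\epsilon\,G(p,p+\epsilon r,r)=G(p,q,q)-G(p,q,p)=0 .
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $G(p,p,r)=0$, a contradiction. So $\{p,q\}$ can be replaced by one of the mixed pairs $\{p,r\}$ and $\{q,r\}$, and the partition stays live. After at most $k$ such replacements all pairs are mixed. \qed

\subsection{Proof of Lemma \ref{lem:subspace}}\label{app:subspace}

Let $\varphi\in K_y$. The polynomial $F=F_\varphi$ is linear in each of $u_1,\dots,u_a$ and quadratic in each of $v_1,\dots,v_m$. By linearity it vanishes whenever some $u_i$ lies in the span of the $v_j$. For linearly independent $v_j$ it therefore defines a multilinear form on a quotient space of dimension $d-m=a-1$. If $F$ is antisymmetric in the $a$ variables $u_i$, it must be zero. Since $K_y$ is invariant under permutations of the inputs of $\A$, it follows that $P_{(1^a)}\otimes I$ annihilates $K_y$.

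It also follows that $K_y$ is spanned by vectors fixed by some transposition of these inputs, because a vector of $K_y$ orthogonal to all of them is antisymmetric. So we may assume that $F$ is symmetric in $u_1,u_2$. Treat $u_3,\dots,u_a$ as parameters and put
\[
G(v_0,v_1,\dots,v_m)=F(v_0,v_0,u_3,\dots,u_a;v_1,\dots,v_m).
\]
This polynomial is quadratic in each of its $m+1$ variables, and it determines $F$ by polarization.

The operators $D_{ij}=v_i\cdot\partial/\partial v_j$ represent the Lie algebra $\mathfrak{gl}_{m+1}$ on the polynomials of a given total degree. For $j\ge1$ we have $D_{j0}G=2F(v_j,v_0,u_3,\dots;v)=0$ and $(D_{jj}-D_{00})G=0$. In a finite-dimensional representation of $\mathfrak{sl}_2$, a vector of weight zero killed by the raising operator is also killed by the lowering operator. Hence $D_{0j}G=0$, and
\[
D_{ij}G=[D_{i0},D_{0j}]\,G=0\qquad(i\ne j,\ \ i,j\ge1).
\]
Thus $G$, and with it $F$, is invariant under the group $SL(m)$ acting on the tuple $(v_1,\dots,v_m)$. By $GL(d)\times GL(m)$ duality \cite{Goodman09}, the $SL(m)$-invariant polynomials of degree $2m$ in $v_1,\dots,v_m$ form the irreducible representation of $GL(d)$ with diagram $(2^m)$. Therefore $(I\otimes R)\varphi=\varphi$. \qed

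\begin{thebibliography}{99}
\bibitem{Barnett03} S.~M. Barnett, A. Chefles, and I. Jex, Phys. Lett. A {\bf 307}, 189 (2003).
\bibitem{Chefles04} A. Chefles, E. Andersson, and I. Jex, J. Phys. A {\bf 37}, 7315 (2004).
\bibitem{Andersson03} E. Andersson, I. Jex, and S.~M. Barnett, J. Phys. A {\bf 36}, 2325 (2003).
\bibitem{Sedlak09} M. Sedl\'ak and M. Ziman, Phys. Rev. A {\bf 79}, 012303 (2009).
\bibitem{Hashimoto22} Y. Hashimoto, A. Soeda, and M. Murao, arXiv:2208.12519.
\bibitem{Ziman09} M. Ziman, T. Heinosaari, and M. Sedl\'ak, Phys. Rev. A {\bf 80}, 052102 (2009), arXiv:0905.4445. The abstract of the preprint quotes $3/4$ for the qubit optimum; its text and the journal version give $4/9$.
\bibitem{Sedlak10} M. Sedl\'ak, {\it Quantum theory of unambiguous measurements}, arXiv:1003.2448.
\bibitem{Krawiec24} A. Krawiec, \L. Pawela, and Z. Pucha\l a, {\it Discrimination and certification of unknown quantum measurements}, arXiv:2301.04948.
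\bibitem{Marcinkowska26} L. Marcinkowska, \L. Pawela, M. Markiewicz, and Z. Pucha\l a, {\it Asymptotic distinguishability of Haar-averaged measurement models}, arXiv:2605.31168.
\bibitem{Liu26} Z. Liu, Q. Ye, Z. Cai, and J. Eisert, {\it Exponential speedup in measurement property learning with post-measurement states}, arXiv:2602.22126.
\bibitem{Puchala21} Z. Pucha\l a, \L. Pawela, A. Krawiec, R. Kukulski, and M. Oszmaniec, Quantum {\bf 5}, 425 (2021).
\bibitem{Ghoreishi24} S.~A. Ghoreishi, N. Sudarsanan Ragini, Sk Sazim, and M. Ziman, {\it Multiple-shot labeling of quantum observables}, arXiv:2407.05392.
\bibitem{Ziman08} M. Ziman, Phys. Rev. A {\bf 77}, 062112 (2008).
\bibitem{Gutoski07} G. Gutoski and J. Watrous, in {\it Proceedings of the 39th ACM Symposium on Theory of Computing} (2007), p.~565.
\bibitem{Chiribella09} G. Chiribella, G.~M. D'Ariano, and P. Perinotti, Phys. Rev. A {\bf 80}, 022339 (2009).
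\bibitem{Collins06} B. Collins and P. \'Sniady, Commun. Math. Phys. {\bf 264}, 773 (2006).
\bibitem{Vatutin83} V.~A. Vatutin and V.~G. Mikhailov, Theory Probab. Appl. {\bf 27}, 734 (1983).
\bibitem{Hoeffding63} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\bibitem{Li81} S.-Y.~R. Li and W.-C.~W. Li, Combinatorica {\bf 1}, 55 (1981).
\bibitem{Goodman09} R. Goodman and N.~R. Wallach, {\it Symmetry, Representations, and Invariants} (Springer, 2009).
\end{thebibliography}

\end{document}
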